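# The Schwinger Term and the Polarization of the Vacuum in Dirac Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The Schwinger term of the Dirac field cannot vanish if the vacuum is the state of lowest energy, and it has been proposed that the vacuum be redefined for this reason. It will be shown that the conflict persists when the assumption about the energy is dropped. In 3+1 dimensions the anticommutator relations imply an identity for the current commutator at separated points, which the standard vacuum polarization violates by a finite amount. Consequently no state of finite density, and no homogeneous independent particle vacuum with a finite Schwinger term, gives the correct polarization. Limits and contact terms do not help. It will then be shown that the proposal does succeed if five heavy Dirac fields of positive norm are added. The resulting theory has no Schwinger term and is exactly gauge invariant. Its unsubtracted vacuum current converges to the renormalized current of electrodynamics for every smooth external potential of compact support, without any expansion in powers of the potential.

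## 1. Introduction

When two postulates of a theory contradict each other, one of them has to be given up. Logic alone does not say which. To decide, one must work out what each revised theory predicts and compare this with the results that one wishes to keep.

Such a choice arises in Dirac field theory. Direct use of the anticommutator relations shows that the charge and current operators commute at equal times. Schwinger [1] showed that they cannot commute if the vacuum has the lowest energy. The usual response is to accept a c-number in the commutator, called the Schwinger term (see [5] for a rigorous framework), and to compensate for it with a contact term in the current. Solomon [2,3,4] made the other choice. He replaced the Dirac sea by a band of occupied negative energy states, whose depth goes to infinity at the end of a calculation. He showed that the Schwinger term then vanishes and that the first order current is gauge invariant, and he expected most other predictions to be unchanged.

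The question left open is whether a redefined vacuum has the correct polarization. There are grounds for doubt. The bottom of the band is a Fermi surface, and the response of a degenerate gas contains nonlocal terms that do not vanish at large Fermi momentum [6,7]. Also, Schlemmer and Zahn [8] have shown by example that a sum over modes can give the wrong vacuum charge. However these results concern particular distributions of electrons. They leave room for a band of another shape, for partly filled or positive energy levels, and for states with no symmetry at all.

In this article the following will be shown.

1. No sequence of states of finite density has a polarization that converges to the standard one, whatever contact terms are added. Nothing is assumed about energy or symmetry (Section 2).
2. In a homogeneous independent particle vacuum, of finite or infinite density, one number fixes both the divergence of the Schwinger term and a certain integral of the polarization at separated points. If the Schwinger term is finite the polarization is wrong (Section 3).
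3. A band vacuum for the electron together with five heavy fields has zero Schwinger term and gives the full renormalized current in the limit (Sections 4 to 6).

The first two results replace the minimum energy postulate in [1,2] by a requirement on an observable. The third extends the construction of [2] from gauge invariance to the correct value of the current.

Several ingredients are taken from earlier work. The light cone form of the free current commutator is familiar (see [9]). The conditions on the heavy masses are of the Pauli–Villars type [10], and the connection between negative norm and negative energy is an old one [11]. Gravejat, Hainzl, Lewin and Séré [12] constructed the Pauli–Villars vacuum in static fields, and in their variational problem the fields of negative weight maximize the energy. Large mass subtraction has been applied to spatially uniform time dependent fields in [13], and has been compared with point splitting for a scalar field in [14]. To my knowledge the identity of Section 2, the relation of Section 3, and the convergence of the band current in a general space and time dependent potential have not been given before.

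## 2. An inconsistency at separated points

We take $\hbar=c=1$, the metric $(+,-,-,-)$, a mass $m>0$, and $\alpha^\mu=(1,\vec\alpha)$. The electromagnetic potential $A_\mu$ is classical. The field operator satisfies

$$\{\hat\psi_a(\vec x),\hat\psi_b^\dagger(\vec y)\}=\delta_{ab}\delta^3(\vec x-\vec y),\tag{1}$$

and the other anticommutators vanish. The current is $\hat J^\mu=(\hat\rho,\hat{\vec J})=e\hat{\bar\psi}\gamma^\mu\hat\psi$, up to a c-number that does not affect commutators. Put $z=x-y$ and $s=z^2$. The first order change in the current is

$$\delta J^\mu(x)=-i\int d^4y\,\theta(z^0)\,\langle[\hat J^\mu(x),\hat J^\nu(y)]\rangle A_\nu(y),\tag{2}$$

where the operators evolve freely. The kernel in (2) will be called the polarization. The *standard* polarization is that of the Dirac sea $|0\rangle$. Its renormalization involves only contact terms, that is, terms supported at $x=y$.

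From (1) and the free Dirac equation, with $E=\sqrt{\vec p^{\,2}+m^2}$,

$$\{\hat\psi(x),\hat{\bar\psi}(y)\}=S(z)\equiv(\gamma\cdot\partial-im)C(z),\qquad C(z)=\int\frac{d^3p}{(2\pi)^3}\,e^{i\vec p\cdot\vec z}\,\frac{\sin Ez^0}{E}.\tag{3}$$

For $z^0>0$ the function $C$ is the retarded Green function $d(s)=\frac1{2\pi}\partial_s[\theta(s)J_0(m\sqrt s)]$. Therefore $\partial_\mu C=2z_\mu d'(s)$, where

$$d'(s)=\frac1{2\pi}\Big[\delta'(s)-\frac{m^2}4\delta(s)+\frac{m^4}{32}\theta(s)g(s)\Big],\qquad g(s)=\frac{8J_2(m\sqrt s)}{m^2s}.\tag{4}$$

The function $g$ is entire, $g(0)=1$, and $g>0$ for $m^2|s|\le1$.

Direct use of the anticommutators gives

$$[\hat J^\mu(x),\hat J^\nu(y)]=e^2\big[\hat{\bar\psi}(x)\gamma^\mu S(z)\gamma^\nu\hat\psi(y)-\hat{\bar\psi}(y)\gamma^\nu S(-z)\gamma^\mu\hat\psi(x)\big].\tag{5}$$

For $\vec z\ne0$ define a symmetric array by $t_{00}=1$, $t_{0j}=0$ and $t_{jk}=\frac12(\delta_{jk}-z^jz^k/|\vec z|^2)$. Let

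$$\hat K(x,y)=t_{\mu\nu}[\hat J^\mu(x),\hat J^\nu(y)].\tag{6}$$

The Minkowski trace of $t$ is zero and $t_{\mu\nu}z^\nu=(z^0,\vec0)$. Hence $t_{\mu\nu}\gamma^\mu\gamma^\nu=0$ and $t_{\mu\nu}\gamma^\mu(\gamma\cdot z)\gamma^\nu=2z^0\gamma^0$. Use this in (5), along with the fact that $C$ is odd, to obtain for $z^0>0$

$$\hat K(x,y)=4e^2z^0d'(s)\big[\hat\psi^\dagger(x)\hat\psi(y)-\hat\psi^\dagger(y)\hat\psi(x)\big].\tag{7}$$

The bracket satisfies the Klein–Gordon equation in $x$. We shall construct a test function that takes advantage of this.

Let $b(z)$ be real and smooth, with compact support in the region $z^0>0$, $\vec z\neq0$, $m^2|s|<1$. Normalize it by $\int d^3z\,b(|\vec z|,\vec z)=1$. Since $\Box s^4=80s^3$, we can define

$$f\equiv\frac{(\Box+m^2)(s^4b)}{g(s)}=s^3f_1,\qquad f_1=\frac{80b+16\,z\cdot\partial b+s(\Box+m^2)b}{g(s)}.\tag{8}$$

The factor $s^3$ removes both delta functions in (4). Also $\theta(s)s^4$ has three continuous derivatives. Therefore

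$$f(z)\,d'(s)=\frac{m^4}{64\pi}(\Box+m^2)\big[\theta(s)s^4b(z)\big].\tag{9}$$

Choose a smooth function $h(y)$ of compact support with $\int h\,d^4y=1$, and define

$$T=i\int d^4y\,h(y)\int d^4z\,\frac{f(z)}{z^0}\,\langle\hat K(y+z,y)\rangle .\tag{10}$$

This is the polarization integrated against a smooth test function of compact support. The test function vanishes near $x=y$, so contact terms do not contribute. We will evaluate $T$ for two kinds of state.

A state will be said to have *finite density* if the expected number of electrons in every bounded region is finite, where negative energy electrons are included in the count. Its one particle density matrix $\Gamma$, with kernel $\langle\hat\psi_b^\dagger(\vec y)\hat\psi_a(\vec x)\rangle$, is then locally of trace class. The band states of [2] are of this kind, and so is every state with finitely many electrons.

In such a state the current needs no subtraction. First order perturbation theory for $\Gamma$ gives $\mathrm{tr}\,\Gamma[a,a']$ for the commutator of two smeared currents, where $a$ and $a'$ are the corresponding one particle operators. These are bounded, and they are localized in a bounded region because the Dirac equation has a finite propagation speed. The test function in (10) is an absolutely convergent sum of products of test functions of $x$ and of $y$. Hence $T=\mathrm{tr}\,\Gamma k$ for a bounded localized operator $k$.

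The expectation value of $k$ in a smooth wave function is found by replacing $\hat\psi$ in (7) with the corresponding solution of the Dirac equation. Use (9) and integrate by parts in $z$. The operator $\Box+m^2$ then acts on the bracket in (7) and gives zero. Smooth wave functions are dense, so $k=0$ and

$$T=0\qquad\text{in every state of finite density.}\tag{11}$$

This argument is linear in $\Gamma$, so it also applies to differences of such density matrices.

On the other hand it is shown in Appendix A that

$$T=\frac{64e^2}{\pi^3}\qquad\text{in the Dirac sea.}\tag{12}$$

Thus (5) fails in the Dirac sea by a finite amount at a finite separation.

Now suppose that, for a sequence of states of finite density, the currents (2) plus contact terms converge as distributions to the standard current, for every smooth $A_\mu$ of compact support. By the Banach–Steinhaus and Schwartz kernel theorems the kernels then converge as distributions in $(x,y)$. So $T$ converges to the value (12), which contradicts (11). We have proved the following.

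**Result 1.** *The standard polarization is not a limit of polarizations of states of finite density, even if arbitrary state dependent contact terms are added.*

In particular the band vacuum of [2] does not reproduce it. Adding more fields of the same mass does not help, because each contributes zero to $T$.

## 3. Homogeneous vacuum states and the Schwinger term

We now allow the density to be infinite. Let $P_\lambda(\vec p)=\frac12[1+\lambda(\vec\alpha\cdot\vec p+\beta m)/E]$, with $\lambda=\pm1$. A *homogeneous independent particle vacuum* is a state that obeys Wick's theorem, has no pairing, and has a density matrix that acts in momentum space as

$$\Gamma(\vec p)=\Gamma_+(\vec p)+\Gamma_-(\vec p),\qquad0\le\Gamma_\lambda\le P_\lambda .\tag{13}$$

This allows any measurable choice of occupied plane waves, with fractional and spin dependent occupation. Put $n_\lambda=\frac12\mathrm{tr}\,\Gamma_\lambda$.

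Let $p=(\lambda E,\vec p)$, $p'=(\lambda'E',\vec p\,')$, $q=p'-p$ and $\vec k=\vec p\,'-\vec p$. A prime on $P$, $\Gamma$ or $n$ means evaluation at $\lambda',\vec p\,'$. The connected correlation function is

$$\langle\hat J^\mu(x)\hat J^\nu(y)\rangle_c=e^2\sum_{\lambda\lambda'}\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,e^{-iq\cdot z}\,\mathrm{tr}[\Gamma_\lambda\alpha^\mu(P'-\Gamma')\alpha^\nu].\tag{14}$$

For $\mu=\nu$ the trace is nonnegative. We assume that these four traces become integrable when divided by some power of $1+|q^0|+|\vec k|$. This says that currents averaged over space and time have finite fluctuations, and it holds for both the sea and the band. The traces with $\mu\neq\nu$ are then controlled by the Schwarz inequality.

The real span of $1,\vec\alpha,\beta$ is closed under anticommutators, so it contains $Y=\frac12(\alpha^\mu P'\alpha^\nu+\alpha^\nu P'\alpha^\mu)$. For every $Y$ in this span, $P_\lambda YP_\lambda$ is a multiple of $P_\lambda$. Therefore the part of the commutator that is symmetric in $\mu$ and $\nu$ is

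$$e^2\sum_{\lambda\lambda'}\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,e^{-iq\cdot z}\,(n_\lambda-n')\,Q^{\mu\nu},\qquad Q^{\mu\nu}=\mathrm{tr}\,P_\lambda Y.\tag{15}$$

The quantity $(n_\lambda-n')Q^{\mu\mu}$ is the difference between the trace in (14) and the same trace with $p$ and $p'$ exchanged. A short calculation gives

$$\sum_{\mu=0}^3Q^{\mu\mu}=4-\frac{2\lambda\lambda'm^2}{EE'}\ge2 .$$

For $\lambda=\lambda'$ we also have $|q^0|\le|\vec k|$. It follows that for some $l$

$$\int d^3p\,d^3k\,(1+|\vec k|)^{-l}\,|n_\lambda(\vec p+\vec k)-n_\lambda(\vec p)|<\infty .\tag{16}$$

It is shown in Appendix B that (16) implies the existence of constants $n_\lambda^\infty$ such that, for every $\epsilon>0$,

$$\text{the set where }|n_\lambda(\vec p)-n_\lambda^\infty|>\epsilon\text{ has finite volume.}\tag{17}$$

Define $\kappa=n_-^\infty-n_+^\infty$. The sea has $\kappa=1$ and the band has $\kappa=0$.

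First we evaluate $T$. Write $n_\lambda=n_\lambda^\infty+\nu_\lambda$ in (15). The constants give $\kappa$ times the result for the sea. In the remaining part replace $\nu_\lambda$ by

$$\nu_\lambda^\epsilon=\mathrm{sgn}(\nu_\lambda)\max(|\nu_\lambda|-\epsilon,0).$$

By (17) this function is integrable. So $\sum_\lambda\nu^\epsilon_\lambda P_\lambda$ is a difference of two density matrices of finite density, and by (11) it contributes nothing to $T$.

Now let $\epsilon\to0$. The Fourier transform of the test function decreases rapidly in $q$. For $\lambda\ne\lambda'$ we have $|q^0|=E+E'$, so this provides an integrable bound. For $\lambda=\lambda'$ an integrable bound follows from (16) and $|\nu^\epsilon-\nu'^{\epsilon}|\le|\nu-\nu'|$. Dominated convergence yields

$$T=\kappa\,\frac{64e^2}{\pi^3}.\tag{18}$$

Next we evaluate the Schwinger term. Let $\chi(\vec x)$ be real, smooth, nonzero and of compact support, with Fourier transform $\tilde\chi$. Let $\hat\rho_w$ be $\int\chi\hat\rho\,d^3x$ averaged over time with the weight $(2\pi\tau^2)^{-1/2}e^{-t^2/2\tau^2}$. As in [2], consider

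$$\Sigma_\tau=\tfrac12\langle[\hat\rho_w,[\hat H_0,\hat\rho_w]]\rangle ,$$

where $\hat H_0$ is the free Hamiltonian. By the continuity equation this is a smeared commutator of charge and current, and its limit as $\tau\to0$ is the smeared Schwinger term. From (15),

$$\Sigma_\tau=\frac{e^2}2\sum_{\lambda\lambda'}\int\frac{d^3p\,d^3k}{(2\pi)^6}\,|\tilde\chi(\vec k)|^2\,(n_\lambda-n')\,Q^{00}\,q^0e^{-\tau^2(q^0)^2}.\tag{19}$$

The terms with $\lambda=\lambda'$ are bounded uniformly in $\tau$, by (16). The other two terms are equal to each other. For them $Q^{00}=\frac12|u-u'|^2$, where $u=(\vec p,m)/E$ is a Euclidean unit vector. Since $|u-u'|\le2|\vec k|/\max(E,E')$, we have $Q^{00}(E+E')\le4|\vec k|^2/|\vec p|$. For large $|\vec p|$,

$$|\vec p|\,Q^{00}(E+E')\to k_\perp^2,$$

where $k_\perp$ is the part of $\vec k$ perpendicular to $\vec p$.

Substitute $\vec p=\vec\xi/\tau$. By (17) the occupation numbers converge in measure to $n^\infty_\lambda$. The integrand of $\tau^2\Sigma_\tau$ is bounded by a constant times $|\vec k|^2|\tilde\chi|^2e^{-\xi^2}/|\vec\xi|$. Therefore

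$$\lim_{\tau\to0}\tau^2\Sigma_\tau=\kappa e^2\int\frac{d^3k\,d^3\xi}{(2\pi)^6}\,|\tilde\chi|^2\,\frac{k_\perp^2}{|\vec\xi|}e^{-4\xi^2}=\frac{\kappa e^2}{24\pi^2}\int|\vec\nabla\chi|^2d^3x .\tag{20}$$

Compare (18) with (20) to obtain the following.

**Result 2.** *In every homogeneous independent particle vacuum whose averaged currents have finite fluctuations, $T$ and the coefficient of the quadratic divergence of the Schwinger term are the same multiple $\kappa$ of their values in the Dirac sea. If the Schwinger term is finite then $T=0$. Hence the standard polarization is not a limit of such vacuum states with finite Schwinger terms, even if contact terms are added.*

The correct value of $T$ requires $\kappa=1$. By the exclusion principle this means $n_-^\infty=1$ and $n_+^\infty=0$, so that the state must agree with the Dirac sea at large momentum in the sense of (17).

## 4. Redefining the vacuum with additional fields

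The test function (8) was built for one value of the mass. This suggests using fields of several masses. Let $X\ge1$, and take six Dirac fields which satisfy (1) and anticommute with each other. The field $j$ has mass $m_j$ and charge $c_je$, as follows.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $c_j$ | $+1$ | $+1$ | $+1$ | $-1$ | $-1$ | $-1$ |
| $m_j^2/m^2$ | $1$ | $2X^2$ | $2X^2-2X+1$ | $X$ | $X$ | $4X^2-4X+2$ |

The first three squared masses have the same sum and the same product as the last three. Therefore

$$\sum_jc_j=0,\qquad\sum_jc_jm_j^2=0,\qquad\sum_jc_j\ln m_j^2=0.\tag{21}$$

The field $j=0$ is the electron. For the others $m_j^2\ge Xm^2$.

Define the vacuum $|0,\Lambda\rangle$ in this way. If $c_j=+1$, fill the negative energy states with $|\vec p|\le\Lambda$. If $c_j=-1$, fill the *positive* energy states with $|\vec p|\le\Lambda$. Leave all other states empty. The current operator is $\sum_jc_je\hat{\bar\psi}_j\gamma^\mu\hat\psi_j$, with nothing subtracted.

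All norms in this theory are positive, and the vacuum has finite density. On a bounded region it is therefore a mixture of states built on the empty state, with finite moments of the particle number (see Section 5.2 of [18]). For such states the commutator of two smeared currents is the second quantization of the one particle commutator. At equal times the one particle operators $\chi(\vec x)$ and $\chi'(\vec x)\vec\alpha$ commute. Hence the Schwinger term vanishes identically.

Now apply a real smooth potential $A_\mu$ with compact support in $t>0$, and put $D_\mu=\partial_\mu+ieA_\mu$. For a mass $M$, let $E=\sqrt{\vec p^{\,2}+M^2}$ and $p=(-E,\vec p)$ from now on. Let $\phi_{p\sigma}$, with $\sigma=1,2$, be the solutions of $(i\gamma\cdot D-M)\phi=0$ that equal orthonormal spinors times $e^{-ip\cdot x}$ for $t\le0$. Define

$$j^\mu_p(x,y;M)=e\sum_\sigma\bar\phi_{p\sigma}(y)\gamma^\mu\phi_{p\sigma}(x).\tag{22}$$

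The map $\phi\to i\gamma^2\phi^*$ takes these solutions to the positive energy solutions of charge $-e$, and it leaves $\bar\phi\gamma^\mu\phi$ unchanged. So the current in the state that evolves from $|0,\Lambda\rangle$ is exactly

$$J^\mu_\Lambda(x)=\int_{|\vec p|\le\Lambda}\frac{d^3p}{(2\pi)^3}\sum_jc_j\,j_p^\mu(x,x;m_j).\tag{23}$$

Each mode carries a conserved current, and a gauge transformation changes the mode only by a phase. Therefore (23) is conserved and gauge invariant for every $\Lambda$ and $X$. By (21) it is zero before the potential is applied.

We must next specify the current with which (23) is to be compared. Let

$$L=(\gamma\cdot D)^2=D^\mu D_\mu+\tfrac{ie}2\gamma^\mu\gamma^\nu F_{\mu\nu}.$$

Let $\Phi_p$ be the $4\times4$ matrix solution of $(L+M^2)\Phi_p=0$ that equals $e^{-ip\cdot x}$ times the unit matrix for $t\le0$. Put $\bar\Phi=\gamma^0\Phi^\dagger\gamma^0$. Then

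$$\sum_\sigma\phi_{p\sigma}(x)\bar\phi_{p\sigma}(y)=-\frac1{2E}(i\gamma\cdot D_x+M)\Phi_p(x)\bar\Phi_p(y).\tag{24}$$

To see this, note that the two sides agree when both times are negative. Both sides satisfy the second order equation in $x$ and its adjoint in $y$, so they agree everywhere.

Since $\Phi_p$ commutes with $\gamma^5$, the term with $M$ drops out of the trace with $\gamma^\mu$. Hence

$$j_p^\mu(x,y;M)=-\frac e{2E}\,\mathrm{tr}\big[\gamma^\mu\,i\gamma\cdot D_x\,\Phi_p(x)\bar\Phi_p(y)\big].\tag{25}$$

The point split current of the full Dirac sea is therefore $-e\,\mathrm{tr}[\gamma^\mu i\gamma\cdot D_xG_M]$, where $G_M$ is the distribution

$$G_M(x,y)=\int\frac{d^3p}{(2\pi)^32E}\,\Phi_p(x)\bar\Phi_p(y).\tag{26}$$

Its singularities are described by the Schwinger–DeWitt expansion [16]. Put

$$\Delta_k(z;M)=\Big(-\frac\partial{\partial M^2}\Big)^k\int\frac{d^3p}{(2\pi)^32E}\,e^{-ip\cdot z}.\tag{27}$$

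Let $a_k(x,y)$ be the smooth solutions of

$$z\cdot D_x\,a_0=0,\qquad a_0(y,y)=1,\qquad(k+z\cdot D_x)a_k=-L_xa_{k-1}.\tag{28}$$

They do not depend on $M$. The renormalized current is

$$J_R^\mu(x;M)=-e\lim_{\vec y\to\vec x,\ y^0=x^0}\mathrm{tr}\big[\gamma^\mu\,i\gamma\cdot D_x\,(G_M-a_0\Delta_0-a_1\Delta_1)\big].\tag{29}$$

This is the prescription of Dirac and Heisenberg [15], in which the locally constructed singular part is subtracted. That prescription is unique up to a multiple of $\partial_\nu F^{\nu\mu}$, which is a renormalization of the charge (see Section 2 of [8]). It will be shown that the limit (29) exists and tends to zero as $M\to\infty$. This fixes the multiple so that $e$ is the physical charge.

The next two sections prove the following.

**Result 3.** *For every such potential, and for $x$ in any bounded region,*

$$|J^\mu_\Lambda(x)-J_R^\mu(x;m)|\le\frac CX+\frac{C_X}\Lambda\qquad(\Lambda\ge m).\tag{30}$$

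*The constant $C$ does not depend on $X$ or $\Lambda$, and $C_X$ does not depend on $\Lambda$. Thus the band current tends to the renormalized current of the electron when first $\Lambda\to\infty$ and then $X\to\infty$.*

## 5. Calculation of the vacuum current I

In this section $X$ is fixed and $\Lambda\to\infty$. It is shown in Appendix C that, for $x^0=y^0$ and uniformly on bounded sets,

$$j_p^\mu(x,y;M)=e^{i\vec p\cdot(\vec x-\vec y)}\sum_{n=0}^3F_n^\mu(p;x,y)+O(E^{-4}).\tag{31}$$

Each $F_n^\mu$ is a smooth function of the four-vector $p$ for $p^0<0$, and is homogeneous in $p$ of degree $-n$. It depends on the mass only through $p^0=-E$.

At fixed $\vec p$ we have $\partial/\partial M^2=(2p^0)^{-1}\partial/\partial p^0$, which lowers the degree by two. So the second derivative of $F_n^\mu$ with respect to $M^2$ is $O(|\vec p|^{-4})$. Expand $F_n^\mu$ to first order in $M^2$ and sum over the six fields. The constant and linear terms cancel by the first two conditions in (21). This gives

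$$\sum_jc_j\,j_p^\mu(x,y;m_j)=O(|\vec p|^{-4}).\tag{32}$$

The integral of (32) over all $\vec p$ therefore converges absolutely and uniformly, to a continuous function $I^\mu(x,y)$. From (23),

$$J_\Lambda^\mu(x)=I^\mu(x,x)+O(1/\Lambda).\tag{33}$$

From (25) and (26), as distributions in $\vec x$ and $\vec y$ at equal times,

$$I^\mu(x,y)=-e\sum_jc_j\,\mathrm{tr}[\gamma^\mu i\gamma\cdot D_xG_{m_j}].\tag{34}$$

Now consider the terms subtracted in (29). For spacelike $z$ put $r=\sqrt{-s}$. Then $\Delta_0=MK_1(Mr)/4\pi^2r$ and $\Delta_1=K_0(Mr)/8\pi^2$. With Euler's constant $\gamma_E$,

$$\begin{aligned}\Delta_0&=\frac1{4\pi^2r^2}+\frac{M^2}{16\pi^2}\Big(\ln\frac{M^2r^2}4+2\gamma_E-1\Big)+O(r^2\ln r),\\ \Delta_1&=-\frac1{16\pi^2}\Big(\ln\frac{M^2r^2}4+2\gamma_E\Big)+O(r^2\ln r).\end{aligned}\tag{35}$$

At equal times the gradients of the remainders are $O(r\ln r)$. By (21), $\sum_jc_j\Delta_0$ tends to a constant, $\sum_jc_j\Delta_1$ tends to zero, and the gradients of both sums tend to zero. Also $D_\mu a_0=O(r)$, by (D2) below. Therefore

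$$\sum_jc_j\,D_\mu\big[a_0\Delta_0(z;m_j)+a_1\Delta_1(z;m_j)\big]\to0\qquad(r\to0).\tag{36}$$

So the subtractions cancel among the six fields. Use (34), (36) and the continuity of $I^\mu$ to obtain

$$I^\mu(x,x)=\sum_jc_j\,J_R^\mu(x;m_j).\tag{37}$$

The existence of the individual limits on the right is established in the next section.

## 6. Calculation of the vacuum current II

It remains to show that the heavy fields drop out of (37). In Appendix D it is shown that, for a sufficiently large fixed $N$,

$$G_M=\sum_{k=0}^Na_k\Delta_k+R,\tag{38}$$

where $R$ and its first derivatives are continuous and are $O(M^{-2})$ on bounded sets, uniformly for $M\ge m$.

Let $k\ge2$. At equal times $\Delta_k$ is continuous at $z=0$, and by scaling its value there is a constant times $M^{2-2k}$. Its gradient is $\frac12z_\mu\Delta_{k-1}$, by (D1). This tends to zero because $\Delta_{k-1}$ is at most logarithmically singular. Substitute (38) into (29). The limit exists and equals

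$$J_R^\mu(x;M)=-e\,\mathrm{tr}\Big[\gamma^\mu\,i\gamma^\nu\Big(\sum_{k=2}^N\Delta_k(0;M)\,D_\nu a_k+D_\nu R\Big)\Big]_{y=x}=O(M^{-2}).\tag{39}$$

The five heavy fields have $m_j^2\ge Xm^2$, so together they contribute $O(1/X)$ to (37). Combine this with (33) to obtain (30). At no point was the potential assumed to be weak.

## 7. Discussion and Summary

We have examined whether the Schwinger term can be removed by a change of the vacuum. The argument of [1,2] shows that the new vacuum cannot have the lowest energy. We have found that, for the electron field alone, it cannot have the correct polarization either. The reason is the identity (11). It holds for every state of finite density, and by Result 2 it extends to homogeneous independent particle vacuum states with a finite Schwinger term. The standard polarization violates it at separated points, where no contact term can act.

This does not make the standard theory inconsistent. In that theory the commutator (5) acquires a c-number correction, and (12) measures part of it. What is excluded is keeping both the uncorrected commutator and the standard polarization with a single field.

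With five additional fields both can be kept, in the limit described in Result 3. The Schwinger term is zero, charge is conserved, and gauge invariance is exact at every stage. The unsubtracted current tends to the renormalized current of electrodynamics, including its nonlinear part.

Some limitations should be noted. Correlated or inhomogeneous states of infinite density are not covered by Results 1 and 2. It is not claimed that five is the smallest possible number of heavy fields. Finally, the energy in the six field theory is not bounded below, as [1,2] require, and nothing has been proved here about its stability when the electromagnetic field is quantized.

## Appendix A

We prove (12). In the Dirac sea, for $z^0>0$,

$$\int\frac{d^3p}{(2\pi)^32E}\,e^{-iEz^0+i\vec p\cdot\vec z}=W(s-i0),\qquad W(s)=\frac{mK_1(m\sqrt{-s})}{4\pi^2\sqrt{-s}}.$$

Wick's theorem gives

$$\langle0|\hat J^\mu(x)\hat J^\nu(y)|0\rangle_c=e^2\,\mathrm{tr}\big[\gamma^\mu\{(i\gamma\cdot\partial+m)W\}\gamma^\nu\{(i\gamma\cdot\partial-m)W\}\big].\tag{A1}$$

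Contract this with $t_{\mu\nu}$. The terms proportional to $g^{\mu\nu}$ drop out, which leaves $-8e^2t^{\mu\nu}\partial_\mu W\partial_\nu W=-32e^2(z^0)^2W'^2$. The opposite order of the currents gives the complex conjugate. Therefore

$$\langle0|\hat K|0\rangle=-32e^2(z^0)^2\big[W'(s-i0)^2-W'(s+i0)^2\big].\tag{A2}$$

From the series for $K_1$,

$$W'(s)=\frac1{4\pi^2}\Big[\frac1{s^2}+\frac{m^2}{4s}-\frac{m^4}{32}g(s)\ln(-s)+v(s)\Big],\tag{A3}$$

where $v$ is entire and is real on the real axis. Hence $s^3W'^2$ is $1/(16\pi^4s)$ plus a function that is bounded near $s=0$. The pole gives a delta function. The remaining discontinuity lies on $s>0$, where $W'(s-i0)-W'(s+i0)=-im^4g/64\pi$. This yields

$$s^3\big[W'(s-i0)^2-W'(s+i0)^2\big]=\frac i{8\pi^3}\delta(s)-\frac{im^4}{32\pi}\theta(s)\,s^3g\,\mathrm{Re}\,W'.\tag{A4}$$

On the support of $b$ we may use $s$ as a coordinate in place of $z^0$, so these distributions are well defined there. Use (8), (A2) and (A4) in (10) to obtain

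$$T=\frac{4e^2}{\pi^3}\int d^4z\,z^0\delta(s)f_1-\frac{e^2m^4}\pi\int_{s>0}d^4z\,(z^0\,\mathrm{Re}\,W')\,(\Box+m^2)(s^4b).\tag{A5}$$

Inside the light cone $z^0\,\mathrm{Re}\,W'=\frac12\partial_0\mathrm{Re}\,W$ solves the Klein–Gordon equation. It is $O(s^{-2})$ and its gradient is $O(s^{-3})$. Apply Green's theorem to the region $s>\epsilon$. The boundary terms are $O(\epsilon)$, so the second integral vanishes.

In the first integral $f_1=80b+16z\cdot\partial b$. Integrate by parts, using $\partial_\mu[z^\mu z^0\delta(s)]=3z^0\delta(s)$. The result is

$$T=\frac{4e^2}{\pi^3}(80-48)\int d^4z\,z^0\delta(s)\,b=\frac{64e^2}{\pi^3}\int d^3z\,b(|\vec z|,\vec z),\tag{A6}$$

which is (12).

## Appendix B

We prove (17). Let $n$ stand for $n_+$ or $n_-$. Divide momentum space into unit cubes $U$, and let $n_U$ be the average of $n$ over $U$. Write $U\sim V$ if two cubes share a face. From (16),

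$$\sum_U\int_U|n-n_U|\,d^3p<\infty,\qquad\sum_{U\sim V}|n_U-n_V|<\infty.\tag{B1}$$

Any two cubes outside a large box can be joined by a chain of distinct adjacent cubes that stays outside the box. Their averages therefore differ by at most a tail of the second sum. It follows that $n_U$ tends to a limit $n^\infty$ as $U$ goes to infinity.

Only finitely many cubes have $|n_U-n^\infty|>\epsilon/2$. By the first sum, the set where $|n-n_U|>\epsilon/2$ has finite volume. Together these facts give (17).

## Appendix C

We prove (31). Here and in Appendix D we use the standard energy inequality in the following form. Suppose that $(L+M^2)\Psi=\mathcal S$ with $M\ge m$. The derivatives of $\Psi$ up to order $l$ on a bounded set are at most $CM^{l'}$ times the largest derivative, up to order $l'$, of $\mathcal S$ and of the Cauchy data at $t=0$ on a larger bounded set. The integer $l'$ depends only on $l$, and $C$ does not depend on $M$.

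To obtain this, apply Gronwall's inequality on backward light cones to $\int(|\partial_t\Psi|^2+|\vec\nabla\Psi|^2+M^2|\Psi|^2)\,d^3x$ and to the same quantity for the spatial derivatives of $\Psi$. Then use Sobolev's inequality, and use the equation itself for the higher time derivatives.

For any four-vector $p$ with $p^0<0$, define matrices $B_n(x,p)$ by

$$p\cdot D\,B_0=0,\qquad2i\,p\cdot D\,B_{n+1}=LB_n,\tag{C1}$$

with $B_0=1$ and $B_{n+1}=0$ for $t\le0$. These equations are solved by integration along straight lines in the direction of $p$. The solution $B_n$ is smooth in $x$ and $p$, is homogeneous of degree $-n$ in $p$, and does not involve $M$. On the mass shell $p/E$ lies in a compact set, so $B_n$ and its $x$ derivatives are $O(E^{-n})$.

For $p^2=M^2$ we have $(L+M^2)e^{-ip\cdot x}B=e^{-ip\cdot x}(L-2ip\cdot D)B$. Use (C1) to obtain

$$(L+M^2)\Big[\Phi_p-e^{-ip\cdot x}\sum_{n=0}^NB_n\Big]=-e^{-ip\cdot x}LB_N.\tag{C2}$$

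The bracket vanishes for $t\le0$. The right side and its derivatives up to order $l'$ are $O(E^{l'-N})$. For large $N$ the energy inequality therefore shows that the bracket and its first derivatives are $O(E^{-5})$.

Put $B=\sum_{n\le N}B_n$ and substitute into (25). At equal times,

$$j_p^\mu=e^{i\vec p\cdot(\vec x-\vec y)}\,\frac e{2p^0}\,\mathrm{tr}\big[\gamma^\mu\{\gamma\cdot(p+iD_x)B(x,p)\}\bar B(y,p)\big]+O(E^{-4}).\tag{C3}$$

Collect the terms of each degree in $p$. Those of degree $-4$ or lower can be absorbed in the remainder, which gives (31).

## Appendix D

We prove (38). Write (27) as

$$\Delta_k=\frac1{(2\pi)^3}\int d^4p\,\theta(-p^0)\,\delta^{(k)}(p^2-M^2)\,e^{-ip\cdot z}.$$

Integration by parts in $p$, together with $w\,\delta^{(k)}(w)=-k\,\delta^{(k-1)}(w)$, gives for $k\ge1$

$$\partial_\mu\Delta_k=\tfrac12z_\mu\Delta_{k-1},\qquad(\Box+M^2)\Delta_k=k\Delta_{k-1}.\tag{D1}$$

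The coefficient $a_0$ is $\exp(-ie\int_y^xA\cdot dx)$, taken along the straight line. It satisfies

$$D_\mu a_0=ie\,a_0\,z^\nu\int_0^1\eta\,F_{\nu\mu}(y+\eta z)\,d\eta.\tag{D2}$$

Since $F_{\nu\mu}$ is antisymmetric and $\Delta_0$ is Lorentz invariant, $(D^\mu a_0)\partial_\mu\Delta_0=0$. Therefore $(L+M^2)(a_0\Delta_0)=(La_0)\Delta_0$. For $k\ge1$, (D1) and (28) give

$$(L+M^2)(a_k\Delta_k)=(La_k)\Delta_k-(La_{k-1})\Delta_{k-1}.$$

The sum over $k$ telescopes, so the remainder in (38) satisfies

$$(L_x+M^2)R=-(L_xa_N)\Delta_N.\tag{D3}$$

For bounded $z^0$ and $M\ge m$, each derivative with respect to $M^2$ in (27) improves the bound on the integrand by a factor $O(1/E)$. So for $N>l+2$ the derivatives of $\Delta_N$ up to order $l$ are continuous and are

$$O\Big(\int d^3p\,E^{l-N-1}\Big)=O(M^{l+2-N}).\tag{D4}$$

We also need the symmetry $\bar a_k(x,y)=a_k(y,x)$. This is Theorem 1 of [17], which holds on a convex region for any operator $D^\mu D_\mu+V$ whose connection preserves a nondegenerate, possibly indefinite, Hermitian form and whose potential $V$ is Hermitian for that form. Here the form is $\bar\phi\phi$ and $V=\frac{ie}2\gamma^\mu\gamma^\nu F_{\mu\nu}$. Since $\Delta_k(-z)=\Delta_k(z)^*$ and $\bar G_M(x,y)=G_M(y,x)$, it follows that

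$$\bar R(x,y)=R(y,x).\tag{D5}$$

When both times are negative we have $a_0=1$, $a_k=0$ for $k\geq1$, and $G_M=\Delta_0$. Hence $R=0$ there. Now proceed in three steps.

First let $y^0\le0$, and apply the energy inequality to (D3) and to its derivatives with respect to $y$. By (D4), any prescribed number of derivatives of $R$ are bounded by any prescribed inverse power of $M$, provided $N$ is large enough. Solutions of the Cauchy problem are unique among distributions, so the classical solution estimated in this way is $R$ itself.

Second, by (D5) the same bounds hold for $x^0\le0$ and arbitrary $y$.

Third, use these bounds for the Cauchy data at $x^0=0$ and apply the energy inequality to (D3) once more. Only a fixed number of derivatives and powers of $M$ are lost at each application. For large $N$, therefore, $R$ and its first derivatives are continuous and $O(M^{-2})$ for all $x$ and $y$ in a bounded set. This proves (38).
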